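# The phase transition of the tree builder random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree builder random walk attaches a leaf to its position with probability $p_n$ at step $n$. For $p_n=n^{-\gamma}$ it was known to be recurrent when $\gamma>1/2$ and was conjectured to be transient when $\gamma<1/2$. We show that it is recurrent for every $\gamma>0$, and we locate the true transition. For $p_n=c/\log n$, the walk is recurrent if $c<c_*$ and transient if $c>c_*$, where $c_*\approx0.17499$ is explicit. In the transient phase its distance from the root is $n^{1-c_*/c+o(1)}$. The degree distribution has no transition: it converges to the Barabási–Albert law whenever $p_n$ decreases to zero and $\sum p_n=\infty$.

## 1. Introduction

Let $T_0$ be a finite tree with a loop at its root $o$, and let $X_0\in T_0$. At step $n$ the walker moves to a uniform neighbour $X_n$ and then, with probability $p_n$, attaches a new leaf to $X_n$. This gives $T_n$. Attaching before moving, as in [6], only shifts the index and changes the initial tree. All our results hold for every initial condition. We write $|v|$ for the depth of $v$, $H_n$ for the height of $T_n$, $\#T$ for the number of vertices of $T$, and $T^v$ for the subtree rooted at $v$.

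**Previous results.** When $p_n$ is bounded below, the walk is ballistic [7, 8]. For constant $p_n$ it has a renewal structure [13] and an analytic speed [1]. A version biased towards the root is analysed in [2].

For decaying $p_n$, Engländer, Iacobelli and Ribeiro [6] proved recurrence when $p_n=n^{-\gamma}$ with $\gamma>1/2$. They also proved that the degrees follow the Barabási–Albert law when $p_n\asymp n^{-\gamma}$ with $\gamma\in(2/3,1]$. In this second range, they and Pete [5] coupled the tree with the Barabási–Albert tree.

Both papers conjecture transience for $\gamma<1/2$. In addition, [5] predicts a polynomially growing diameter in that range, and [6] predicts exponential degree tails for small $\gamma$. We disprove all three predictions.

**Theorem 1.** *If $p_n\asymp n^{-\gamma}$ for some $\gamma>0$, then almost surely every vertex is visited infinitely often and $H_n=O(\log^2 n)$.*

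Our main result identifies the transition. Let $\rho\approx2.0935$ solve $2\log\rho=1+1/\rho$, and put
$$c_*=\frac1\rho+\log\log\rho\approx0.17499 .$$

**Theorem 2.** *Let $(p_n)$ be positive and nonincreasing. The following hold almost surely.*

*(a) If $\limsup p_n\log n<c_*$, then every vertex is visited infinitely often, and $H_n=O(1/p_n)$.*

*(b) If $\liminf p_n\log n>c_*$, then $|X_n|\ge n^{\delta}$ for some $\delta>0$ and all large $n$.*

*(c) If $p_n\log n\to c\in(c_*,\infty]$, then $|X_n|=n^{1-c_*/c+o(1)}$.*

**Theorem 3.** *If $p_n\downarrow0$ and $\sum p_n=\infty$, then for every $d\ge1$ the proportion of vertices of $T_n$ with degree $d$ tends almost surely to $\nu_d=4/(d(d+1)(d+2))$.*

Theorem 3 holds in the transient phase too. We do not decide recurrence in the critical case $p_n\log n\to c_*$.

**The mechanism.** Suppose $p_n$ is close to a small constant $p$. As a function of $p$ times its local time, the degree of a vertex is a Yule process. If all local times advanced at the same rate, we would get the Barabási–Albert tree. In fact a vertex entered $k$ times passes to each child a noise of variance about $2p^2k$. The walker escapes when $p^2k$ reaches a constant $y_*$. By then the subtree has about $e^{c_*/p}$ vertices, far beyond the size $1/p$ at which mixing between growth times fails. The main work is to handle a growth probability that depends on the global time, which couples distant subtrees.

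For i.i.d. growth, the branching structure of crossing numbers appears in [2], following [9], and monotone couplings appear in [2, 13]. We also use exponential clocks as in Rubin's construction [4], embedded Galton–Watson processes as in [10], and interpolation of local times along edges as in [11].

**Constants.** The function $\psi(\theta)=\theta^{-2}\log(\theta-1)$ has its unique maximum at $\theta_*=1+\rho$, with value $y_*\approx0.07721$. For $0\le y\le y_*$, let $\theta(y)\in[2,\theta_*]$ solve $\psi(\theta)=y$, that is, $e^{\theta^2y}=\theta-1$. Put $\theta(y)=\theta_*$ for $y>y_*$, and
$$S(y)=\int_0^y\theta(s)\,ds .$$
Then $S$ is convex and $C^1$, and $S(y_*)=\theta_*y_*-\int_2^{\theta_*}\psi=c_*$.

## 2. Construction

### Clocks

Give each directed edge a rate-one Poisson clock. It starts when the edge is created and runs only while the walker is at its tail. The walker jumps along the edge whose clock rings. The time spent at $v$ is the *local time* of $v$.

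Each ring carries an independent uniform *mark* in $[0,1]$. It also carries an independent *spare edge*, equipped with its own clocks, marks and spare edges. If step $n$ is caused by a ring with mark at most $p_n$, the ring is *fertile*, and its spare edge is attached at the arrival vertex. This constructs our process.

Suppose that we keep only a connected set of edges and declare some fertile rings sterile. The remaining clocks then generate the trace of the original walk on the remaining edges, for as long as the original walk keeps returning to them. In particular, the trace on a fixed subtree is an initial segment of a simple random walk, which the clocks continue forever.

An *entry* into $w$ is a step from its parent to $w$. The *interior data* of a new leaf $w$ are the ring times of its upward clock, together with the marks and spare edges of the successive entries into $w$. These data drive the walk inside the subtree of $w$. They are independent of the past and of the data used outside that subtree.

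### A branching process

Let $\boldsymbol\pi=(\pi_1\ge\dots\ge\pi_J)$ and $\mathbf k\in\mathbb Z_{\ge0}^J$. Informally, $\mathcal T_w(\mathbf k;\boldsymbol\pi)$ is the tree built from a new leaf $w$ by $k_1$ excursions from its parent with growth probability $\pi_1$, then $k_2$ excursions with probability $\pi_2$, and so on.

Since an excursion may never end, we define it recursively. At a vertex of *type* $\mathbf k$, run the clocks, treating excursions to children as instantaneous. *Period* $j$ ends at ring number $k_1+\dots+k_j$ of the upward clock. An arrival in period $j$ creates a child if its mark is at most $\pi_j$. The type of a child lists its numbers of entries in the $J$ periods.

Different vertices use independent data, so this is a multitype branching process. We usually omit $w$, and write $\mathcal T(k;p)$ when $J=1$.

If $W_1,\dots,W_J$ are consecutive intervals of steps, the *profile* $\mathbf k_u$ of a vertex $u$ lists its numbers of entries during these intervals. The construction gives two comparisons, by induction on generations.

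**(M)** $\mathcal T_w(\mathbf k;\boldsymbol\pi)$ increases with $\mathbf k$. Indeed, increasing the partial sums of a type adds children and increases the partial sums of the children's types.

**(S)** Suppose $w$ is born in one of the $W_j$, and the walker is outside its subtree at the end of each $W_j$. If $p_n\ge\pi_j$ on each $W_j$, the subtree of $w$ at the end of $W_J$ contains $\mathcal T_w(\mathbf k_w;\boldsymbol\pi)$. If $p_n\le\pi_j$ on each $W_j$, it is contained in this tree. In both cases profiles and types agree on common vertices.

### Conventions

We use a large parameter $t$, comparable to the reciprocal of the growth probability. A quantity is *negligible* if it is $O(e^{-At})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We consider only $e^{O(t)}$ steps and vertices at a time, so union bounds over them are harmless.

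Fix any constant $C$. By Chernoff's bound, w.o.p. the following holds from every step on: each clock then present rings $s\pm t^{7/4}$ times in its next $s$ units of running time, for all $s\le Ct^2$. Crossings of an edge alternate in direction. Hence w.o.p.:

**(R)** Over any interval of steps, the local time of a vertex and the directed crossing numbers of its incident edges that are present throughout agree up to $O(t^{7/4})$, after truncation at $Ct^2$.

The same holds for a simple random walk trace, and at a given vertex of the branching process.

## 3. First moments and the proof of Theorem 1

**Lemma 4.** *Let $|\lambda_i|<1$ for all $i$, and $\lambda_1>\pi_1$. The children $w$ born in period 1 to a vertex of type $\mathbf k$ satisfy*
$$E\sum_w\prod_i(1+\lambda_i)^{k_{w,i}}\le\frac{\pi_1}{\lambda_1-\pi_1}\prod_i(1-\lambda_i)^{-k_i}.$$

*Proof.* Write $p=\pi_1$ and $\lambda=\lambda_1$. Consider an arrival after which local time $s$ remains in period 1. With probability $p$ it creates an edge. Returns along that edge create further edges at the same vertex at rate $p$, and so on. An edge created with time $s'$ remaining is entered a Poisson$(s')$ number of times. So the expected sum of $(1+\lambda)^{k_{w,1}}$ over this family is
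$$p\Big(e^{\lambda s}+\int_0^s pe^{p(s-s')}e^{\lambda s'}ds'\Big)\le\frac{p\lambda}{\lambda-p}\,e^{\lambda s}.\tag{1}$$
For the $k_1$ entries from the parent, $s$ has Gamma laws of shapes $1,\dots,k_1$. Now use $\sum_{l=1}^{k}\lambda(1-\lambda)^{-l}\le(1-\lambda)^{-k}$. A later period $i$ has Gamma$(k_i)$ length and contributes the independent factor $(1-\lambda_i)^{-k_i}$. ∎

**Lemma 5.** *Let $0<y_1<y_*$. There is $a<1$ such that the following hold for small $p$, with $z=1+\theta_*p$.*

*(a) $P(\#\mathcal T(k;p)=\infty)\le z^{k-y_1/p^2}$ for all $k$.*

*(b) Let $L\le y_1/p^2$, and let $p_n\le p$ on an interval $W$. The probability that the height increases by more than $D$ during $W$, while no vertex born in $W$ is entered more than $L$ times during $W$, is at most $|W|a^De^{\theta_*pL}$.*

*Proof.* For $k\le y_1/p^2$, Lemma 4 gives
$$E\sum_w z^{k_w}\le\rho^{-1}(1-\theta_*^2p^2)^{-k}z^k\le az^k$$
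for some $a<1$, since $e^{\theta_*^2y_*}=\rho$.

For (a), stop each line of descent when its type exceeds $y_1/p^2$. The unstopped lines die out. The sum of $z^{k_u}$ over stopped vertices has mean at most $z^k$. Apply Markov's inequality.

For (b), lower every type exceeding $L$ to $\lfloor L\rfloor$ before reproduction. This capped process reaches generation $D$ with probability at most $a^Dz^L$. On the stated event, the subtree of each vertex born in $W$ is contained in its capped process started from type $\lfloor L\rfloor$. This follows by induction on generations, even if an excursion is unfinished. Take a union bound over these vertices. ∎

*Proof of Theorem 1.* On $W=(n/2,n]$ we have $bp\le p_m\le p$, where $b>0$ is constant and $p\asymp n^{-\gamma}$. Put $L=Cp^{-1}\log n$.

Consider a vertex born in $W$. If its local time reaches $L/2$ during $W$, its degree dominates a rate-$bp$ Yule process at time $L/2$. That variable is geometric with mean $n^{bC/2}$, while the degree is at most $n+1$. So this has probability at most $(n+1)n^{-bC/2}$. Being entered more than $L$ times in local time less than $L/2$ has probability $e^{-\Omega(L)}$.

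Take $C$ large, and then apply Lemma 5(b) with $D$ a large multiple of $\log n$. By Borel–Cantelli, $H_n-H_{\lfloor n/2\rfloor}=O(\log n)$. Hence $H_n=O(\log^2n)$.

The expected hitting time of $o$ from $x$ on a fixed tree $T$ is
$$\tau(T,x)=\sum_{v\in(o,x]}(2\#T^v-1).$$
A step from $x\ne o$ lowers it by one on average, and a leaf attached at $x$ raises it by $2|x|$. Start $\tau(T_n,X_n)+n/2$ at any time $m$, and stop it when $X_n=o$ or $p_{n+1}H_n>1/4$. It is a nonnegative supermartingale, so it stops almost surely. Since $p_{n+1}H_n\to0$, the root is visited infinitely often.

At the $i$th visit to a vertex its degree is at most $i+O(1)$. The conditional Borel–Cantelli lemma therefore gives, for any sequence $(p_n)$:
$$\text{almost surely, either all vertices or no vertices are visited infinitely often.}\tag{2}$$
This completes the proof. ∎

## 4. Lower bounds for the branching process

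Fix $q_1>\dots>q_J>0$, and put $h_j=\sqrt{y_*}/q_j$. For $\mathbf x\in[0,\infty)^J$ define
$$r_J(\mathbf x)=x_J,\qquad r_j(\mathbf x)=x_j+\Big(\sqrt{r_{j+1}(\mathbf x)}-h_{j+1}+h_j\Big)_+^2 .$$
When $\boldsymbol\pi=\mathbf q/t$, the quantity $q_1^2r_1(\mathbf k/t^2)$ will play the role of $p^2k$.

The function $r_j$ depends only on $x_j,\dots,x_J$, and tends to infinity with each of them. It is $C^1$, with partial derivatives in $[0,1]$. Backward induction on $j$ gives
$$\partial_jr_j=1,\qquad\sum_i(\partial_ir_j)^2x_i=r_j.\tag{3}$$

Let $\mathrm{BRW}(y)$ be the branching random walk with offspring displacements
$$-\sigma_l+\sqrt y\,(\xi_0+\xi_l),\qquad l\ge1 .$$
Here the $\sigma_l$ are the jump times of a rate-one Yule process started from one individual, and the $\xi_l$ are independent standard Gaussians. Its log-Laplace transform is
$$\Lambda_y(\theta)=\theta^2y-\log(\theta-1),\qquad\theta>1 .$$
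Tilt the intensity measure by $e^{\theta x}$ and apply the central limit theorem. This shows that the mean number of generation-$m$ particles to the right of $m\Lambda_y'(\theta)+1$ is at least
$$\exp\big(m[\Lambda_y(\theta)-\theta\Lambda_y'(\theta)]-O(\sqrt m)\big).\tag{4}$$

**Lemma 6.** *Suppose $\mathbf k/t^2\to\mathbf x$ with $x_1>0$. Give a vertex $u$ of $\mathcal T(\mathbf k;\mathbf q/t)$ the position*
$$q_1t\,[\,r_1(\mathbf k_u/t^2)-r_1(\mathbf k/t^2)\,].$$
*Order children by birth. Then the positions of any fixed finite set of descendants converge jointly in law to those in $\mathrm{BRW}(q_1^2r_1(\mathbf x))$.*

*Proof.* In period 1 the degree of the root is a Yule process of rate $q_1/t$, started from one with probability tending to one. So any fixed number of first children are born at local times $\sigma_lt/q_1$. The clocks fluctuate by $o(t)$ up to these times, and are fresh afterwards.

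Apply the central limit theorem to the upward clock and to the clocks leading to these children. We get, jointly in $l$ and $i$,
$$(k_{w_l,i}-k_i)/t\ \Rightarrow\ -\mathbf 1_{i=1}\,\sigma_l/q_1+\sqrt{x_i}\,(\xi_{0,i}+\xi_{l,i}),$$
with independent standard Gaussians. Now (3) gives the claim for one generation. The branching property gives the rest. ∎

**Lemma 7.** *In (a) and (b), $\kappa>0$ depends only on the fixed parameters.*

*(a) Let $0<y\le y_*$ and $s<S(y)$. For small $p$ and $k\ge y/p^2$, we have $P(\#\mathcal T(k;p)\ge e^{s/p})\ge\kappa$.*

*(b) Let $\delta>0$. For large $t$, if $q_1^2r_1(\mathbf k/t^2)\ge y_*+\delta$, then $P(\#\mathcal T(\mathbf k;\mathbf q/t)=\infty)\ge\kappa$.*

*(c) There is a constant $C_0$ such that $P(\#\mathcal T(1;p)=\infty)\ge e^{-C_0/p}$ for small $p$.*

*Proof.* (a) Fix a small $\eta>0$. For $y'\in(0,y_*)$ we have $\Lambda_{y'}(\theta(y'))=0$ and $\Lambda_{y'}'(\theta(y'))<0$. By (4), there are $m$ and $b>0$ such that the mean number of generation-$m$ particles to the right of $-b$ exceeds $e^{(\theta(y')-\eta)b}$.

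By Lemma 6, there are an integer $A$ and a neighbourhood of $y'$ with the following property. For small $p$ and $p^2k$ in the neighbourhood, the number of generation-$m$ descendants of type at least $k-b/p$, truncated at $A$, has mean at least $e^{(\theta(y')-\eta)b}$. Keep these descendants and, using (M), lower their types to $k-\lceil b/p\rceil$.

Cover $[\eta,y-\eta]$ by finitely many such neighbourhoods, on each of which $\theta$ varies by at most $\eta$. Iterate while $p^2k$ runs down through this interval. We obtain a Galton–Watson process in a varying environment whose final mean is at least $\exp((S(y)-O(\eta))/p)$.

Its offspring numbers are bounded, and their means are bounded below by a constant greater than one. So the population divided by its mean is bounded in $L^2$. The Paley–Zygmund inequality proves (a).

(b) For $y>y_*$ we have $\min\Lambda_y>0$. Apply (4) at the minimizer, and then Lemma 6. Consider a compact set of $\mathbf x=\mathbf k/t^2$ on which $x_1>0$ and $q_1^2r_1\ge y_*+\delta$. Uniformly on it, we can select at most $A$ descendants in a single generation, with mean number at least 2, for which $r_1$ has increased by at least $1/(q_1t)$. Their number $Q$ satisfies
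$$E(1-\kappa)^Q\le1-\kappa\qquad\text{for }0<\kappa\le 1/A^2.\tag{5}$$
For $J=1$, lowering the selected types to the initial type gives a supercritical Galton–Watson process, and (b) follows.

For $J>1$ we use induction. Take $\eta$ small and $C$ large. Suppose $q_1^2r_1\ge y_*+\delta$, and that $x_1<\eta$ or $r_1>C$. Then either $q_1^2x_1\ge1$, or $\sqrt{r_2}-h_2$ is bounded below by a positive constant. By (M), the case $J=1$ or the induction hypothesis bounds the survival probability below by some $\kappa$.

The remaining states lie in a compact set as above. Decrease $\kappa$ so that (5) holds there. Downward induction on $r_1$, in steps of $1/(q_1t)$, shows that their survival probability is also at least $\kappa$.

(c) Take a vertex of type at least $i^2$, where $i\le1/p$. With probability at least $ip/2$, one of its first $i$ entries creates a child. That child's type dominates a sum of $i^2-i+1$ independent geometric variables of mean one. By the central limit theorem, it is at least $(i+1)^2$ with probability at least an absolute constant $\kappa_0>0$.

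So some descendant has type at least $1/p^2$ with probability at least $\prod_{i\le1/p}(\kappa_0ip/2)\ge e^{-O(1/p)}$. Now apply (b). ∎

## 5. An exclusion principle

The next lemma turns Lemma 7 into bounds on the actual walk that hold simultaneously at all vertices.

**Lemma 8.** *Fix $\mathbf q$ and $C,\delta,\kappa>0$. Let $W_1,\dots,W_J\subset[1,e^{Ct}]$ be consecutive intervals of total length at most $N$, with $p_n\ge q_j/t$ on $W_j$. Suppose the tree has at least $\log t$ edges when $W_1$ starts. Call a nonzero $\mathbf k\in[0,Ct^2]^J$ forbidden if*
$$P(\#\mathcal T(\mathbf k;\mathbf q/t)>N)\ge\kappa .$$
*Then w.o.p. there are no vertex $u$ and forbidden $\mathbf k$ such that $k_{u,j}\ge k_j+\delta t^2$ whenever $k_j>0$.*

*Proof.* Fix $\mathbf k$, and let $i$ be its first nonzero coordinate. Fix also the step $m$ of the first entry into $u$ in $W_i$. We take a union bound over $\mathbf k$ and $m$ at the end.

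Choose a connected set of $\lceil\log t\rceil$ edges of $T_m$ containing the edge above $u=X_m$. Consider the next $\lfloor\delta t^2/3\rfloor$ rings of each of their downward clocks. Call such a ring *lucky* if its mark is at most $q_i/t$ and the leaf $w$ of its spare edge satisfies $\#\mathcal T_w(\mathbf k;\mathbf q/t)>N$. The number of lucky rings is binomial with mean $\Omega(t\log t)$. So w.o.p. it exceeds $J$.

Suppose $u$ has the stated profile. Apply (R) along the chosen edges, with total error $O(t^{7/4}\log t)$. All the rings considered occur before $u$ has been entered $\delta t^2/2$ further times. They therefore occur in $W_i$, and all lucky leaves are created. By (R) again, each lucky leaf has profile at least $\mathbf k$.

The subtrees of these leaves are disjoint. So one of them does not contain the walker at the end of any $W_j$. By (S) and (M), it has more than $N$ vertices. These were all created in at most $N$ steps, which is impossible. ∎

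**Lemma 9.** *Let $c<c_*$, and let $\varepsilon>0$ be small in terms of $c$. For every $C$ there is $K$ such that the following holds for large $t$. If $W\subset[1,e^{Ct}]$ has length at most $e^{ct}$, and $(1-\varepsilon)/t\le p_n\le1/t$ on $W$, then with probability at least $1-e^{-Ct}$ the height increases by at most $Kt$ during $W$.*

*Proof.* Wait, if necessary, until the tree has $\log t$ edges. This adds at most $\log t+1$ to the height. Choose $y_0<y_1<y_*$ with $S((1-\varepsilon)^2y_0)>c$. By Lemma 7(a), the type $\lceil y_0t^2\rceil$ is forbidden. By Lemma 8, w.o.p. no vertex is entered more than $y_1t^2$ times. Apply Lemma 5(b). ∎

## 6. Recurrence below $c_*$

A height bound is not enough here, because the walker could accumulate a large local time somewhere before it returns to the root. We show that if a visited subtree were likely to allow an escape, its first visit would already have tended to take too long.

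We use twice the following consequence of concavity. If $b_i\ge0$ are constants and $I_i$ are indicators with $EI_i\ge\kappa$, not necessarily independent, then
$$E\Big[1\wedge\sum I_ib_i\Big]\ge\kappa\Big(1\wedge\sum b_i\Big).\tag{6}$$

Consider the walk with rate one per directed edge on a fixed rooted tree. Let $\ell^{[s]}$ be its local times when the local time at the root reaches $s$. Let $\ell^{\rm exc}$ be the same field with $s$ an independent Exp(1) variable. This describes one excursion into the tree from an external parent.

**Lemma 10.** *Let the tree have height at most $Kt$ and $e^{O(t)}$ vertices. Let $F:\mathbb R\to[0,\infty)$ be nondecreasing and vanish on $(-\infty,0]$. For large $t$ and all $a>0$, up to a negligible additive error,*
$$E\Big[1\wedge\sum_uF\Big(\sqrt{\ell_u^{[a^2]}}-a-Kt^{3/4}\Big)\Big]\le e^{2\sqrt t}\,E\Big[1\wedge\sum_uF\big(\sqrt{\ell^{\rm exc}_u}\big)\Big].$$

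*Proof.* Given a parent's local time $\ell$, its children's local times are independent sums of Poisson$(\ell)$ many Exp(1) variables. Their Laplace transform $e^{-\ell\lambda/(1+\lambda)}$ is that of the Feller diffusion $d\ell=\sqrt{2\ell}\,dW$ at time one.

Regard the edges as unit intervals. Let $B$ be Brownian motion indexed by this metric tree, with variance $1/2$ per unit length and value zero at the root. We can realize $R=\sqrt\ell$ by solving
$$dR=dB-\frac{ds}{4R}$$
along descending paths, with absorption at zero. Solutions are monotone in their initial value. Started from $a$, they satisfy $R_u\le(a+B_u)_+$. So the sum on the left of the lemma is at most $\sum_uF(B_u-Kt^{3/4})$.

Put a grid of mesh $1/\lceil t^2\rceil$ on the edges. For a grid point $x$, let $R^x$ be the solution started from $b=t^{1/4}$ at $x$. Put $A_x=\sum F(R^x_u)$, summing over the vertices at or below $x$.

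Let $\tilde B_x=B_x-|x|/b$. W.o.p. it oscillates by at most one on every grid interval. Given $u$, choose the grid point $x$ minimizing $\tilde B$ on the path from the root to $u$. While $R^x\ge b/2$, its drift is at least $-1/b$. Hence, at points $x'$ between $x$ and $u$,
$$R^x_{x'}\ge b+\tilde B_{x'}-\tilde B_x\ge b-1 .$$
So $R^x$ never falls to $b/2$ on this path, and $R_u^x\ge B_u-Kt^{3/4}$. Up to a negligible error, the left side of the lemma is therefore at most
$$\sum_sE\Big[1\wedge\sum_{|x|=s}A_x\Big],$$
where $s$ ranges over the $O(t^3)$ grid levels.

At depth $s$, the excursion local time has Laplace transform $(1+\lambda s)/(1+\lambda(1+s))$. So it exceeds $b^2$ with probability
$$\frac{e^{-b^2/(1+s)}}{1+s}\ge\frac{e^{-\sqrt t}}{1+Kt}.$$
The indicators $I_x$ of these events at level $s$ are independent of $(A_x)_{|x|=s}$. By monotonicity, $\sum_uF(\sqrt{\ell_u^{\rm exc}})\ge\sum_{|x|=s}I_xA_x$. Apply (6) conditionally on the $A_x$, and sum over $s$. ∎

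**Proposition 11.** *Let $0<c<c_*$, let $\varepsilon>0$ be small in terms of $c$, and fix $K$. Put $N=e^{ct}$. Let $W\subset[1,N]$ be an interval on which $p_n\ge(1-\varepsilon)/t$, and suppose $p_n\le1/t$ from the start of $W$ onwards. Condition on the tree $T$ and the position $x$ at the start of $W$, and suppose $T$ has height at most $Kt$.*

*Let $\mathcal E$ be the event that both of the following occur:*

- *the walker is never at $o$ from the start of $W$ onwards;*
- *for some $u\in T$ visited during $W$, the subtrees of the children of $u$ outside $T$ eventually contain infinitely many vertices in total.*

*Then $P(\mathcal E)\le e^{-\Omega(t)}$, uniformly in $T$ and $x$.*

*Proof.* Put $p=1/t$, $\eta=(c_*-c)/3$, and
$$f(\ell)=\exp\big(\theta_*(\ell/t-y_*t)\big).$$
Let $Y$ be the walk on $T$ generated by the clocks, started at $x$ and stopped at $o$. Let $\ell_u$ be its local times.

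Let every arrival of $Y$ at $u$ with mark at most $p$ create an edge. Grow these edges with parameter $p$ until the local time of $u$ is $\ell_u$, giving each new child $w$ its tree $\mathcal T_w(k_w;p)$. Call $u$ *explosive* if the result is infinite. On $\mathcal E$, some explosive vertex is visited during $W$, before $o$ is visited.

**Step 1: the probability of being explosive.** Choose $y_1$ with $\theta_*(y_*-y_1)=\eta/2$. By (1) and Lemma 5(a), if $Y$ arrives $V_u$ times at $u$, then
$$P(u\text{ explosive}\mid Y)\le O(1)\,V_u\,e^{\eta t/2}f(\ell_u).$$
Under (R), if $\ell_u\le t^2$, then $V_u\le2t^2\deg u$ and the neighbours of $u$ have local times $\ell_u+O(t^{7/4})$. Hence
$$P(u\text{ explosive}\mid Y)\le e^{\eta t}\sum_{u'}f(\ell_{u'}),\tag{7}$$
where $u'$ ranges over $u$ and its children in $T$. If $\ell_u>t^2$, the term $u'=u$ alone exceeds one.

Now $\theta_*(y_*-1/50)>0.176>c_*$ and $\#T\le2N$. So the probability that some $u$ with $\ell_u\le t^2/50$ is explosive is at most $e^{-\eta t}$.

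**Step 2: the cost of a large local time.** Fix a small $\delta>0$ and put $M=\delta^2t^2$. By (R), any $u$ with $\ell_u>t^2/50$ has a strict ancestor $v\ne o$ with $M<\ell_v\le2M$.

Once $Y$ reaches $v$, the variable $\ell_v$ is exponential with mean $|v|\le Kt$. It is independent of the data of the edges of $T^v$. So the ancestors $v$ of $x$, including $x$, contribute probability at most $Kt\,e^{-\delta^2t/K}$.

For any other $v$, let $E_v$ be the event that $v$ is entered during $W$, before $o$ is visited. Let $\beta_v$ be the probability that, when $T^v$ is run until $v$ has local time $2M$, some strict descendant with local time greater than $t^2/50$ is explosive. This event is increasing in the local time of $v$. The Markov property at the first entry into $v$ gives
$$P(\mathcal E)\le e^{-\Omega(t)}+e^{-\delta^2t/K}\sum_vP(E_v)\beta_v.\tag{8}$$

**Step 3: comparison with one excursion.** Put $F(a)=e^{2\eta t}f(a^2)\mathbf 1_{a\ge t/10}$. If $\delta$ is small, then for all $\ell\ge t^2/64$,
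$$1\wedge2e^{\eta t}f(\ell)\le F(\sqrt\ell-2\delta t).$$
Combine this with (7), and apply Lemma 10 with $a=\sqrt2\,\delta t$. Up to a negligible error,
$$\beta_v\le e^{2\sqrt t}\,E\Big[1\wedge\sum_{u\in T^v}F\big(\sqrt{\ell_u^{\rm exc}}\big)\Big].\tag{9}$$

Let $N_v\le\infty$ be the number of vertices grown by the first excursion into $T^v$ when the growth parameter is $(1-\varepsilon)/t$. Condition on the trace of this excursion on $T^v$, and assume it satisfies (R). Suppose $\ell^{\rm exc}_u=yt^2$ with $y\ge1/100$, and fix a small $\delta'>0$.

There are at least $\delta't^2/2$ arrivals at $u$ in its first $\delta't^2$ units of local time. With probability $1-o(1)$, one of them creates a child, and the first such child is entered at least $((y\wedge y_*)-2\delta')t^2$ times. Take $\delta'$ and $\varepsilon$ small in terms of $\eta$, and apply Lemma 7(a) on a finite grid of values of $y$. With probability at least a constant $\kappa>0$, that child's tree has size at least
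$$e^{(S(y\wedge y_*)-\eta)t}\ge N\Big(1\wedge F\big(\sqrt{\ell_u^{\rm exc}}\big)\Big).$$
Here we used $S(y)\ge c_*-\theta_*(y_*-y)$. By (6) and (9), up to a negligible error,
$$\beta_v\le\kappa^{-1}e^{2\sqrt t}\,E[1\wedge (N_v/N)].\tag{10}$$

**Step 4: the available time.** The event $E_v$ is independent of the data used in the first excursion into $T^v$. At a fixed depth these excursions are disjoint in time. All but at most one of those begun in $W$ end in $W$. Each of the latter creates at least $N_v$ vertices, and at most $N$ vertices are created during $W$. Therefore
$$\sum_vP(E_v)\,E[1\wedge (N_v/N)]\le2Kt .$$
Insert this and (10) in (8). ∎

*Proof of Theorem 2(a).* Choose $c<c_*$ and a small $\varepsilon$ with $\limsup p_n\log n<(1-\varepsilon)c$. Put $t_j=(1-\varepsilon)^{-j}$ and
$$W_j=\{n:(1-\varepsilon)/t_j<p_n\le1/t_j\}.$$
For large $j$ we have $W_j\subset[1,e^{ct_j}]$. By Lemma 9, Borel–Cantelli and a geometric sum, there is a constant $K$ such that the height at the end of $W_j$ is eventually at most $Kt_j$. Thus $H_n=O(1/p_n)$. By Proposition 11, the event $\mathcal E$ occurs for only finitely many $W_j$.

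Suppose the root is visited finitely often. By (2), the limiting tree is then infinite and locally finite, so it contains an infinite ray. This ray gains a vertex during infinitely many $W_j$. In each such interval the walker visits the last vertex of the ray that was present at its start. So $\mathcal E$ occurs infinitely often, a contradiction. Now (2) completes the proof. ∎

## 7. Transience above $c_*$

In this section $(p_n)$ is nonincreasing, $\liminf p_n\log n>0$, and $t=\log n$. Almost surely $\#T_n=n^{1-o(1)}$. By Borel–Cantelli, an event that holds w.o.p. holds almost surely for all large $n$.

**Lemma 12.** *Fix $c>0$. Almost surely, for all large $n$ with $p_n\ge c/t$:*

*(i) no vertex is entered more than $L=t^2/c^2$ times during $(t^2,n]$;*

*(ii) $|X_n|\ge H_n-2t^4$;*

*(iii) $H_n\ge n^{1-C_0/c}/t^3$.*

*Proof.* Part (i) follows from Lemmas 7(b) and 8 with $J=1$, since $y_*<1$.

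For (ii), fix $m\in[t^2,n]$. Consider the trace after step $m$ on the path of $\lceil t^4\rceil$ edges above $X_m$, if this path exists. By (i), the trace makes $O(t^6)$ steps by time $n$. A reflected simple random walk crosses the path in so few steps with probability $e^{-\Omega(t^2)}$. So $|X_n|\ge|X_m|-\lceil t^4\rceil$ for all such $m$, which gives (ii).

For (iii), consider any entry into a vertex. Ignore the existing children of that vertex, and use only marks at most $c/t$. This produces a fresh copy of $\mathcal T(1;c/t)$. If the copy is infinite, the walker cannot return to the parent by time $n$.

By Lemma 7(c), each entry at a given depth is thus the last one up to time $n$ with conditional probability at least $n^{-C_0/c}$. So w.o.p. each depth has at most $t^2n^{C_0/c}$ entries. Eventually there are at least $n/10$ entries in total, because each step avoids the loop with probability at least $1/3$. This proves (iii). ∎

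The next proposition replaces $C_0$ by the sharp constant.

**Proposition 13.** *Fix $0<c<C$ and $\alpha\in(0,1)$, and put $n_1=\lfloor n^\alpha\rfloor$. Almost surely, for all large $n$ with $c/t\le p_n\le p_{n_1}\le C/t$,*
$$H_n\ge n^{1-c_*/c-8\alpha}.$$

*Proof.* We show that $T_n$ consists of a skeleton with about $H_n$ vertices, each carrying at most about $n^{c_*/c}$ further vertices.

Put $K=2/(c^2\alpha)$ and $D=\lfloor Kt\rfloor$. Choose $\varepsilon\in(0,1/10)$ with $15\varepsilon K\le\alpha$ and $\theta_*\varepsilon\le c\alpha$. Put $q_j=c(1+\varepsilon)^{J-j}$, where $J$ is fixed so that $q_1\ge C$. Let $\boldsymbol\pi=(1+\varepsilon)\mathbf q/t$, and divide $(n_1,n]$ into the intervals
$$W_j=\{m\in(n_1,n]:q_j/t\le p_m<\pi_j\}.$$
Call $\mathbf k$ *admissible* if $q_j^2r_j(\mathbf k/t^2)\le y_*+\varepsilon$ for all $j$. Admissible types are $O(t^2)$.

W.o.p. all actual profiles are admissible. Indeed, suppose a profile violates the condition for $j$. Truncate its coordinates at a large multiple of $t^2$, subtract a small multiple of $t^2$, and take positive parts. The result still has $q_j^2r_j\ge y_*+\varepsilon/2$. This is excluded by Lemmas 7(b) and 8, applied to $W_j,\dots,W_J$.

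**Step 1: weights.** Define
$$G_j(\mathbf x)=\frac{S(q_j^2r_j(\mathbf x))-c_*}{q_j}+\frac{c_*}c+\frac{\alpha(J-j)}J .$$
A vertex $v$ born in period or interval $j$, with type or profile $\mathbf k$, has weight $g(v)=\exp(tG_j(\mathbf k/t^2))$. All weights are at least one. Admissible vertices have weight at most
$$\Gamma=e^{(c_*/c+2\alpha)t}.$$
We have
$$\partial_jG_j\ge2q_j,\qquad G_j(\mathbf x)\ge G_{j+1}(\mathbf x)+\alpha/J\quad\text{if }x_j=0.\tag{11}$$

The first inequality holds because $S'\ge2$. For the second, put $\phi=\sqrt{r_{j+1}}-h_{j+1}$ and $\Phi(s)=S((\sqrt{y_*}+s)_+^2)-c_*$. The first terms of $G_j$ and $G_{j+1}$ are $\Phi(q_j\phi)/q_j$ and $\Phi(q_{j+1}\phi)/q_{j+1}$. Since $\Phi$ is convex and $\Phi(0)=0$, the ratio $\Phi(q\phi)/q$ is nondecreasing in $q$. This proves (11).

**Step 2: weights of successive children.** Let $v$ be admissible and born in period $j$. W.o.p., for every $m$, its $m$th child $w$, born in period $i$, satisfies
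$$m\,g(w)\le g(v)\exp\big(t^{4/5}-\alpha(i-j)t/J\big).\tag{12}$$

To see this, let $t^2\mathbf x$ be the type of $v$, and let $t^2\mathbf x'$ be the part of it remaining when $w$ is born. Put $s=\sum_lq_l(x_l-x'_l)$. By (R), $\mathbf k_w/t^2=\mathbf x'+O(t^{-1/4})$. By (11),
$$G_i(\mathbf x')\le G_j(\mathbf x)-2s-\alpha(i-j)/J .$$
In period $l$, the degree of $v$ is dominated by a Yule process of rate $\pi_l$ in local time, with one extra initial individual. Each Yule family has a geometric size, so w.o.p. it is at most $t^2$ times its mean at all relevant integer times. By (R), this gives $m\le\exp((1+\varepsilon)st+O(t^{3/4}))$. Since $G_i$ is Lipschitz, (12) follows.

This argument applies both to the branching process and to the actual tree. It also applies to an actual vertex born by time $n_1$. For such a vertex, take $j=1$, use the profile of any incident edge present at time $n_1$, and include a factor $O(n_1)$ for the initial degree. Thus w.o.p., for every actual vertex, its $m$th child $w_m$ born in $(n_1,n]$ satisfies
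$$g(w_m)\le e^{2\alpha t}\Gamma/m.\tag{13}$$

**Step 3: mean offspring weight.** Consider an admissible vertex $v$ of the branching process with parameters $\boldsymbol\pi$, born in period $j$, of type $t^2\mathbf x$. For its children born in the same period, put $\mathbf z_w=(\mathbf k_w-\mathbf k_v)/t$. Lemma 4 gives
$$E\sum_we^{\boldsymbol\lambda\cdot\mathbf z_w}\le(1+o(1))\frac{(1+\varepsilon)q_j}{\lambda_j-(1+\varepsilon)q_j}\exp\Big(\sum_{i\ge j}\lambda_i^2x_i\Big),\tag{14}$$
uniformly for $\boldsymbol\lambda$ in the box $[\frac32q_j,4q_j]\times[-q_j,4q_j]^{J-j}$.

Take $\boldsymbol\lambda=\nabla G_j(\mathbf x)$. Write $y=q_j^2r_j(\mathbf x)\le y_*+\varepsilon$ and $\theta=\theta(y)$. By (3), the main factor in (14) is
$$\frac{(1+\varepsilon)e^{\theta^2y}}{\theta-1-\varepsilon}\le\frac{1+\varepsilon}{1-\varepsilon}\,e^{\theta_*^2\varepsilon}\le e^{12\varepsilon}.$$

For fixed $A$ and $|\mathbf z_w|\le A$, we have $\log(g(w)/g(v))=\nabla G_j(\mathbf x)\cdot\mathbf z_w+o(1)$, uniformly over admissible types. All gradients of $G_j$ lie in the box, at distance at least $c/2$ from its boundary. The mean value theorem therefore gives, for every $\mathbf z_w$,
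$$g(w)/g(v)\le e^{-c|\mathbf z_w|/2}\sum_{\text{corners }\boldsymbol\lambda}e^{\boldsymbol\lambda\cdot\mathbf z_w}.$$
By (14), the children with $|\mathbf z_w|>A$ contribute $O(e^{-cA/2})g(v)$ in expectation.

Call $v$ *tame* if (12) holds. A tame vertex has $e^{O(t)}$ children, since weights are at least one. Summing (12), their total weight is at most $O(t)e^{t^{4/5}}\Gamma$, and those born in later periods contribute $o(g(v))$. Taking $A$ large, we conclude that for large $t$,
$$E\Big[\mathbf 1_{v\text{ tame}}\sum_{w\text{ child of }v}g(w)\Big]\le e^{13\varepsilon}g(v).\tag{15}$$

**Step 4: short subtrees.** For admissible $\mathbf k$, remove from $\mathcal T_w(\mathbf k;\boldsymbol\pi)$ all inadmissible vertices and their descendants. Let $Z_w(\mathbf k)$ count the remaining vertices in generations $0,\dots,D$. If the root has weight $g$, we claim that
$$Z_w(\mathbf k)\le e^{\alpha t}\Gamma\ \text{ w.o.p.},\qquad E\big[Z_w(\mathbf k)\wedge e^{\alpha t}\Gamma\big]\le e^{\alpha t}g.\tag{16}$$

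Discard also the offspring of vertices that are not tame, and let $V_i$ be the total weight in generation $i$. By (15), $EV_i\le e^{13\varepsilon i}g$. So the expected number of retained vertices is $e^{O(t)}$, and w.o.p. this extra discarding removes nothing.

Given generation $i$, the variable $V_{i+1}$ is a sum of independent terms bounded by $O(t)e^{t^{4/5}}\Gamma$. By Chernoff's bound, w.o.p.
$$V_{i+1}\le e^{14\varepsilon}V_i+e^{2t^{4/5}}\Gamma .$$
Sum over $i\le D$ and use $15\varepsilon K\le\alpha$. This proves (16).

The actual profiles depend on the interior data, so we maximize over profiles. Fix an actual vertex, with successive children $w_m$ born after $n_1$. Let $Z_m^*$ be the maximum of $Z_{w_m}(\mathbf k)\wedge e^{\alpha t}\Gamma$ over all birth periods and admissible types of weight at most $e^{2\alpha t}\Gamma/m$. An empty maximum is zero.

The interior data of successive children are i.i.d.; we supply independent copies for children that are never born. So the $Z_m^*$ are independent. There are $t^{O(1)}$ admissible types, so (16) gives $EZ_m^*\le t^{O(1)}e^{3\alpha t}\Gamma/m$. By Chernoff's bound, w.o.p. for every vertex,
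$$\sum_{m\le n}Z_m^*\le e^{4\alpha t}\Gamma.\tag{17}$$

**Step 5: the skeleton.** Let $\Sigma$ consist of:

- the vertices born by time $n_1$;
- the positions of the walker at the ends of the $W_j$, and their ancestors;
- the *tall* vertices, whose subtrees in $T_n$ have height greater than $D$.

This set is closed under taking parents. If $w\notin\Sigma$, then (S) and admissibility give $\#T_n^w\le Z_w(\mathbf k_w)$. By (13), (16) and (17),
$$\#T_n\le\#\Sigma\,(1+e^{4\alpha t}\Gamma).\tag{18}$$

It remains to count the tall vertices born after $n_1$. Fix a depth. For each vertex $v$ at that depth born after $n_1$, begin a *trial* when the walker first reaches a descendant $u$ at distance $D$ from $v$. Every tall $v$ has a trial.

Follow the trace on the path from $u$ to the parent of $v$, continued by the clocks. The trial *succeeds* if this trace returns to $u$ more than $L$ times before reaching the other end. Its conditional probability of success is
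$$\Big(1-\frac1{D+1}\Big)^{\lfloor L\rfloor+1}=e^{-(\alpha/2+o(1))t}.$$
Each trial is decided before the next one at that depth begins. By Lemma 12(i), a successful trial is the last one at that depth up to time $n$. Hence, for all large $n$, there are at most $e^{\alpha t}$ trials at each depth.

It follows that $\#\Sigma\le O(e^{\alpha t})(H_n+1)$. Insert this in (18) and use $\#T_n=n^{1-o(1)}$. ∎

*Proof of Theorem 2(b).* Choose $c>c_*$ with $p_n\ge c/\log n$ eventually, and choose $\alpha>0$ with $8\alpha<1-c_*/c$. If $p_{n_1}\ge2C_0/\log n_1$, then Lemma 12(iii) gives $H_n\ge H_{n_1}\ge n^{\alpha/3}$. Otherwise Proposition 13 applies, with a fixed $C$. In both cases Lemma 12(ii) gives the claim. ∎

*Proof of Theorem 2(c).* For $c=\infty$, use Lemma 12 with arbitrarily large constants. For finite $c$, Proposition 13 and Lemma 12(ii) give the lower bound.

For the upper bound, fix $c'\in(0,c_*)$ and put $t=1/p_{\lfloor n/2\rfloor}$. Divide $(n/2,n]$ into $n^{1-c'/c+o(1)}$ intervals of length at most $e^{c't}$. Lemma 9 and Borel–Cantelli give $H_n-H_{\lfloor n/2\rfloor}\le n^{1-c'/c+o(1)}$. Sum over dyadic scales and let $c'\uparrow c_*$. ∎

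## 8. The degree distribution

This section is independent of the preceding estimates. Put $M_n=\sum_{m\le n}p_m$, so that $\#T_n\sim M_n$. We use the following form of the martingale strong law: a martingale whose $m$th increment has variance $O(p_m)$ is almost surely $o(M_n)$.

**Clusters.** An edge $e$ *begets* $e'$ if a step along $e$ creates $e'$. A *cluster* started from $e$ consists of $e$ and all edges subsequently begotten by edges already in the cluster. Start a cluster from each initial non-loop edge, and from each edge begotten by the loop. Whenever a non-loop edge $e$ begets $e'$, start two new clusters, one from $e$ and one from $e'$.

The size of a cluster is its number of edges. Each cluster of size at least two is the disjoint union of two *child* clusters, those started when it first grew. So the clusters form a binary forest with at most $2\#T_n$ nodes, and distinct clusters of equal size are disjoint.

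The forest has $o(M_n)$ roots. Indeed, either the degree of $o$ stays bounded, or the conditional probability of using the loop tends to zero.

A cluster is a subtree of $T_n$. Except for the endpoints of its initial edge, its vertices have the same degrees in the cluster as in $T_n$.

The *history* of a cluster of size $k$ records, for each $i<k$, which of its $2i$ directed edges begot its next edge. Let $\mu$ be the law under which these choices are independent and uniform. Under $\mu$, the cluster is the Barabási–Albert tree started from one edge.

**Lemma 14.** *Let $Q_n(\omega)$ be the number of clusters whose history at time $n$ begins with $\omega$. For each fixed $\omega$, almost surely,*
$$Q_n(\omega)\le(2\mu(\omega)+o(1))M_n .$$

*Proof.* This holds for the empty history. Let $\omega$ describe a cluster of size $k$, and let $a$ be one of its $2k$ directed edges. Let $I_m(a)$ indicate that step $m$ traverses $a$ in a cluster whose current history is exactly $\omega$. There is at most one such cluster. With $A_n(a)=\sum_{m\le n}p_mI_m(a)$, the martingale strong law gives
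$$Q_n(\omega a)=A_n(a)+o(M_n).$$

If $a$ and $b$ have the same tail, then $A_n(a)-A_n(b)$ is a martingale, and it is $o(M_n)$.

If $b$ is the reverse of $a$, their crossings alternate within each cluster. Since $(p_m)$ is nonincreasing, a cluster started at step $m$ contributes at most $p_{m+1}$ to $|A_n(a)-A_n(b)|$. Since $p_m\to0$, this difference is also $o(M_n)$.

The cluster is connected, so the $2k$ numbers $Q_n(\omega a)$ agree up to $o(M_n)$. Their sum is at most $Q_n(\omega)$. The lemma follows by induction. ∎

*Proof of Theorem 3.* Fix $d$, $\varepsilon>0$ and a large integer $K$. Call a cluster *big* if its size exceeds $K^4$.

Under $\mu$, when a cluster has size $K^4+1$, the size of its first child is uniform on $\{1,\dots,K^4\}$, by Pólya's urn. By Lemma 14, at most $(4/K^2+o(1))M_n$ big clusters have a child of size less than $K^2$. In any binary forest with at most $\#T_n$ leaves, at most $\#T_n/K^2$ nodes have two children that each contain at least $K^2$ leaves. So there are at most $(5/K^2+o(1))M_n$ big clusters.

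Call the maximal clusters that are not big *pieces*. The pieces partition the edges, and there are at most $(10/K^2+o(1))M_n$ of them. Pieces of size less than $K$ therefore contain at most $(10/K+o(1))M_n$ edges.

Under $\mu$, the number of degree-$d$ vertices in a cluster of size $k$ has mean $(\nu_d+o(1))k$; see [12], and also [3]. Changing one choice in the history moves a family of edges from one vertex to another, so it changes at most two degrees. By the bounded differences inequality, for large $k$ the count differs from $\nu_dk$ by more than $\varepsilon k$ with probability at most $2e^{-\varepsilon^2k/8}$.

By Lemma 14, the pieces of size at least $K$ with such a deviation contain at most
$$\Big(4\sum_{k\ge K}ke^{-\varepsilon^2k/8}+o(1)\Big)M_n$$
edges. Add the degree counts over the other pieces, allowing for the two exceptional vertices of each piece. The proportion of degree-$d$ vertices in $T_n$ then differs from $\nu_d$, in the limit superior, by at most
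$$\varepsilon+O(1/K)+O\Big(\sum_{k\ge K}ke^{-\varepsilon^2k/8}\Big).$$
Let $K\to\infty$ and then $\varepsilon\to0$. ∎
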